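# Sum Rules for Critical Off-Equilibrium Dynamics in Glassy Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench to a continuous glass transition, mean-field aging obeys two nonlinear equations, due to Caltagirone, Parisi and Rizzo, that depend only on the parameter exponent $\lambda$. They have been solved only at $\lambda=0$. Elsewhere the exponent $\delta$ of the remanent magnetization was known from variational estimates, for $\lambda\le0.55$. We derive two exact sum rules for their scaling solutions. The first gives $2\nu<\delta<3\nu$ for all $0<\lambda<1$, where $\nu$ is the equilibrium exponent, and $\delta/\nu\to3$ as $\lambda\to1$. The second gives $\delta/\nu=5/2+0.188\,\lambda+o(\lambda)$, with the slope expressed as an explicit integral. We also extend the theory to two transitions that it did not cover. At the tricritical point $\lambda=1$ the energy of spherical models relaxes as $1/\ln^6t$, with an explicit amplitude, and the remanent magnetization as $1/\ln^9t$. On the de Almeida–Thouless line we obtain closed universal equations and the relaxation laws of energy, magnetization and overlap.

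## I. Introduction

A glassy system quenched to its transition temperature never reaches equilibrium, and what is measured in practice is the rate at which it approaches it. For a large class of mean-field models the equilibrium correlation at the transition decays as $\tau^{-\nu}$, with

$$\frac{\Gamma^2(1-\nu)}{\Gamma(1-2\nu)}=\lambda=\frac{w_2}{w_1},\tag{1}$$

where $w_1,w_2$ are the cubic couplings of the replicated Gibbs free energy [1,2].

Caltagirone, Parisi and Rizzo [3] showed that $\lambda$ also controls the quench from infinite temperature to a continuous transition in zero field. They derived two universal equations for the aging correlation and response, and found that the energy and the remanent magnetization decay as

$$E(t)-E_\infty\propto t^{-2\nu},\qquad m_R(t)\propto t^{-\delta},\qquad \delta=\alpha+\nu .\tag{2}$$

The new exponent $\alpha$ has to be extracted from the solution of the equations. At $\lambda=0$ one has $\alpha=3/4$ and $\delta=5/4$, as in the Sherrington–Kirkpatrick (SK) model [4]. For $\lambda>0$ no analytical result on $\alpha$ was obtained, and it was estimated with trial functions up to $\lambda=0.55$. The transition in a field was left open, and $\lambda=1$, where $\nu=0$, lies outside the theory.

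We are not aware of later progress on these points. Equilibrium dynamics at $\lambda=1$ is understood [5,6]. Quenches to and below a discontinuous transition have been studied in Refs. [7–9], and asymptotic energies in the glass phase in Ref. [10].

In this paper we show that *the universal equations imply an exact identity that ties $\alpha$ to the energy and to the combination $1-\lambda$.* It yields

$$2\nu<\delta<3\nu\quad(0<\lambda<1),\qquad \lim_{\lambda\to1}\delta/\nu=3 .\tag{3}$$

A second identity gives, at the other end of the range,

$$\delta/\nu=\frac52+\frac{8J}{\pi^2}\,\lambda+o(\lambda),\qquad J=0.2323\ldots\tag{4}$$

where $J$ is an explicit integral. At $\lambda=1$ we find

$$E(t)-E_\infty\propto(\ln t)^{-6},\qquad m_R(t)\propto(\ln t)^{-9}.\tag{5}$$

In a field, the first identity closes the scaling equations and fixes the ratio of the magnetization and energy amplitudes.

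As in Ref. [3], we work within a scaling scenario. Its assumptions are listed in Sec. II, and we do not prove that scaling solutions exist. Section III recalls the solvable case. The sum rules are derived in Secs. IV and V. Sections VI and VII treat the tricritical point and the field, and Sec. VIII contains checks. Two computations are given in the appendices.

## II. The General Scenario

We absorb the temperature in the response and write $(A\circ B)(t,s)=\int du\,A(t,u)B(u,s)$. For large and well separated times $t>s$, the equations of Ref. [3] are

$$(R\circ R)(t,s)+2\lambda\,C(t,s)R(t,s)=0,\tag{6}$$

$$(R\circ C)(t,s)+(R\circ C)(s,t)+\lambda\,C(t,s)^2=g(t)+g(s).\tag{7}$$

In zero field $g=0$. We keep $g$ for use in Sec. VII.

The response is not integrable at equal times. Its meaning there is fixed by the fluctuation-dissipation theorem (FDT):

$$R(t,s)=\partial_s\big[\Theta(t-s)C(t,s)\big]-V(t,s).\tag{8}$$

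The derivative is taken in the sense of distributions, and $V$ is the FDT violation. For $\lambda<1$ this is the Hadamard finite part (f.p.), which the subtractions in Ref. [3] implement.

With $a=s/t$ and $x=1-a$, the scaling form is

$$C=t^{-\nu}\mathcal C(a),\qquad R=t^{-1-\nu}\mathcal R(a),\qquad V=t^{-1-\nu}\mathcal V(a),\qquad g=g_0t^{-2\nu},\tag{9}$$

up to a model-dependent prefactor. We assume the following.

- **(i) Close times.** The scaling functions are smooth on $(0,1)$. They have differentiable expansions in powers of $x$ that begin with the equilibrium terms $\mathcal C\simeq x^{-\nu}/\nu$ and $\mathcal R\simeq x^{-1-\nu}$. Appendix A shows that the equations then force
$$\mathcal C=\frac{x^{-\nu}+Ax^{\nu}}{\nu}+O(x^{3\nu}),\qquad \mathcal V=O(x^{\nu}).\tag{10}$$

- **(ii) Distant times.** As $a\to0$, $\mathcal C\propto a^\alpha$ and $\mathcal R\simeq r_0a^{\alpha-1}$, with $\alpha>0$ and $r_0>0$.

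- **(iii) Signs.** $\mathcal C$ and $\mathcal R$ are positive, and $\mathcal V\ge0$ is not identically zero. The last condition says that the FDT ratio does not exceed one.

- **(iv) The two limits.** As $\lambda\to0$ the solution tends to that of Sec. III, with remainders in (10) that are uniform in $\lambda$. As $\lambda\to1$ it has a limit in the form (11) below.

Items (i) and (ii) are the scenario of Ref. [3]. Item (iii) holds in the solvable case. Item (iv) is needed only at the two ends of the range of $\lambda$.

Like other aging equations [11], Eqs. (6)–(8) are invariant under a change of clock $t\to\ell(t)$, with $R\,ds$ and $V\,ds$ treated as differentials. For $\ell=t^\nu$ the scaling form becomes

$$C=\frac{\hat{\mathcal C}(y)}{\ell(t)},\qquad R\,ds=\frac{\hat{\mathcal R}(y)\,dy}{\ell(t)},\qquad y=\frac{\ell(s)}{\ell(t)},\qquad \hat{\mathcal C}\propto y^{\beta}\ \ (y\to0),\tag{11}$$

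with $\beta=\alpha/\nu$. Now $\nu$ enters only through the strength of the singularity at $y=1$. The form (11) therefore remains meaningful at $\lambda=1$. There the singularity of $\hat{\mathcal C}$ is logarithmic, we take $V$ to grow at most as a power of this logarithm, and the clock has to be determined.

Two quantities will be used throughout. The first is the Mellin transform of the response,

$$\rho(z)=\mathrm{f.p.}\!\int_0^1\mathcal R(a)\,a^z\,da,\qquad\text{so that}\qquad\int du\,R(t,u)\,u^z=\rho(z)\,t^{z-\nu}.\tag{12}$$

It is strictly decreasing for $z>-\alpha$, and $\rho(z)\simeq r_0/(z+\alpha)$ as $z\downarrow-\alpha$. The second is $-\int_0^tCR\,du$, which by Eq. (8) equals

$$e(t)=\tfrac12C(t,s_0)^2+\int_{s_0}^tC(t,u)V(t,u)\,du-\int_0^{s_0}C(t,u)R(t,u)\,du=e_0\,t^{-2\nu}.\tag{13}$$

This is independent of $s_0\in(0,t)$. In zero field $e(t)$ is proportional to $E(t)-E_\infty$ [3], and letting $s_0\to0$ gives $e_0=\int_0^1\mathcal C\mathcal V\,da>0$.

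## III. Spherical 2-spin model

At $\lambda=0$, $\nu=1/2$, the solution is [3]

$$\mathcal C=\frac{4a^{3/4}}{(1+a)x^{1/2}},\qquad \mathcal R=\frac{a^{-1/4}}{x^{3/2}}.\tag{14}$$

It follows that $\mathcal V=\mathcal C'-\mathcal R=\mathcal C\,x/[2a(1+a)]>0$, and

$$e_0=8\int_0^1\frac{a^{1/2}\,da}{(1+a)^3}=\frac\pi2 .$$

The Mellin transform satisfies

$$\rho(z)=-2\sqrt\pi\,\frac{\Gamma(z+3/4)}{\Gamma(z+1/4)},\qquad \rho(z)\rho(z-\nu)=4\pi\left(z-\tfrac14\right).\tag{15}$$

The product vanishes at $z=2\nu-\alpha$, and at $z=0$ it equals $-2e_0$. We now show that both facts have counterparts for every $\lambda$.

## IV. General Systems

### A. An exact identity

We first take the limit $s\to t$ of Eq. (7). By Eq. (10), every integral over $[s,t]$ that contains a factor $V$ vanishes in this limit. Hence the part of $(R\circ C)(t,s)$ with $u>s$ equals $D(t,s)+o(1)$, where

$$D(t,s)=\int_{u>s}\partial_u\big[\Theta(t-u)C(t,u)\big]\,C(u,s)\,du .$$

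The remaining integrals in Eq. (7) are

$$\int_{u\le s}\big[R(t,u)C(s,u)+R(s,u)C(t,u)\big]du .$$

For $u>s_0$ we insert Eq. (8). The terms without $V$ form the total derivative of $\Theta(s-u)C(t,u)C(s,u)$ and give $-C(t,s_0)C(s,s_0)$. By Eq. (13) the whole expression then tends to $-2e(t)$. Therefore

$$\lim_{s\to t}\big[D(t,s)+\lambda C(t,s)^2\big]=2e(t)+2g(t).\tag{16}$$

We next integrate Eq. (6). The integrated response is

$$\chi(t,s)=\int_{u>s}R(t,u)\,du=-C(t,s)-\int_s^tV(t,u)\,du .$$

Define

$$\Phi(t,s)=(R\circ\chi)(t,s)-\lambda C(t,s)^2-2\lambda\int_s^tC(t,u)V(t,u)\,du .\tag{17}$$

Then $\partial_s\Phi=-R\circ R-2\lambda CR=0$, so $\Phi$ does not depend on $s$. As $s\to t$ we have $R\circ\chi=-D+o(1)$, and Eq. (16) gives $\Phi=-2e-2g$. Using Eq. (13) with $s_0=s$ we obtain

$$(R\circ\chi)(t,s)=2\lambda\int_0^sC(t,u)R(t,u)\,du-2(1-\lambda)e(t)-2g(t).\tag{18}$$

The singularity of $R\circ\chi$ at $s=t$ is of order $x^{-2\nu}$. It is integrable for $\lambda>0$ and carries no delta function.

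We multiply Eq. (18) by $zs^{z-1}$ and integrate over $0<s<t$. The left side becomes $R\circ R$ applied to $u^z$, and we arrive at

$$\boxed{\;\rho(z)\,\rho(z-\nu)=2\lambda\int_0^1\mathcal C\mathcal R\,(1-a^z)\,da-2(1-\lambda)e_0-2g_0\;}\tag{19}$$

The integral is an ordinary convergent one. The identity has been derived for large $z$, and it extends by analyticity to all $z>\nu-\alpha$.

### B. The first sum rule

Set $g_0=0$ and let $z\downarrow\nu-\alpha$. The factor $\rho(z-\nu)$ diverges. The right side of Eq. (19) stays finite, because its integral converges for $z>-2\alpha$. Hence

$$\rho(\nu-\alpha)=0 .\tag{20}$$

The left side of Eq. (19) therefore vanishes at $z_0\equiv2\nu-\alpha$, and we obtain

$$\lambda\int_0^1\mathcal C\mathcal R\,\big(1-a^{2\nu-\alpha}\big)\,da=(1-\lambda)\int_0^1\mathcal C\mathcal V\,da .\tag{21}$$

For $0<\lambda<1$ the right side is positive, so $\alpha<2\nu$. Moreover $\rho(0)=-\int_0^1\mathcal V\,da<0$ and $\rho$ is decreasing, so Eq. (20) requires $\alpha>\nu$. These are the bounds in Eq. (3). In particular, *the remanent magnetization always decays faster than the energy*.

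### C. The limit $\lambda\to1$

We have $a^{2\nu-\alpha}=y^{2-\beta}$ with $0<2-\beta<1$. By concavity, $1-y^{2-\beta}\ge(2-\beta)(1-y)$. Equation (21) then gives

$$0<2-\beta\le\frac{1-\lambda}{\lambda}\;\frac{e_0}{\int_0^1\hat{\mathcal C}\hat{\mathcal R}\,(1-y)\,dy}.\tag{22}$$

The last ratio does not depend on the normalization of the solution, and by (iv) it stays bounded. Thus $\beta=2-O(1-\lambda)$, which completes the derivation of Eq. (3).

The value $\beta=2$ also follows directly at $\lambda=1$. The steps leading to Eq. (21) used only homogeneity and the mildness of $V$ at equal times. They hold in the variables (11), with $(\nu,\alpha)$ replaced by $(1,\beta)$. At $\lambda=1$ they give

$$\int_0^1\hat{\mathcal C}\hat{\mathcal R}\,(1-y^{2-\beta})\,dy=0,$$

and positivity forces $\beta=2$.

## V. Solution of the universal equations at small $\lambda$

We now derive a second sum rule, which gives $\alpha$ to first order in $\lambda$ without solving for the corrections to $\mathcal C$ and $\mathcal R$. We take $g=0$ and use operator notation.

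Equations (19) and (21) show that $K=R\circ R$ acts on a function $f$ as

$$(Kf)(t)=2\lambda\int_0^tC(t,u)R(t,u)\big[(u/t)^{z_0}f(t)-f(u)\big]du .\tag{23}$$

Since $\mathcal R>0$, we have $\mathrm{Re}\,\rho(z)\le\rho(\mathrm{Re}\,z)<0$ for $\mathrm{Re}\,z>\nu-\alpha$. So $R$ has a causal inverse, and we define

$$G=-R^{-1}=t^{\nu-1}\mathcal G(a),\qquad W=G\circ C\circ G^T=t^{\nu}\mathcal W(a).$$

The kernel $W$ is symmetric. Its integrals converge at early times because $\mathcal G\propto a^{\alpha-1}$ and $2\alpha>\nu$.

Let $N(t,s)=\lambda C(t,s)^2$. Equation (7) reads $R\circ C+C\circ R^T+N=0$. We multiply it on the right by $G^T$ and use $K\circ W=-R\circ C\circ G^T$. This gives

$$K\circ W+C=N\circ G^T.\tag{24}$$

The singularities at equal times follow from Eq. (10). At large $|z|$ the Mellin transforms of $R$ and $C$ behave as $|z|^{\nu}$ and $|z|^{\nu-1}$. Those of $G$ and $W$ therefore behave as $|z|^{-\nu}$ and $|z|^{-1-\nu}$. In all four the relative corrections are $O(|z|^{-2\nu})$. The smooth part of $W$ is symmetric, so it equals $\mathcal W(1)(ts)^{\nu/2}[1+O(x^2)]$. Hence

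$$\mathcal G\propto x^{\nu-1}\big[1+O(x^{2\nu})\big],\qquad U(a)\equiv\mathcal W(1)a^{\nu/2}-\mathcal W(a)\propto x^\nu\big[1+O(x^{2\nu})\big].$$

We now let $s\to t$ in Eq. (24) and collect the terms of order $x^0$. By Eq. (10), $C$ has none. In each of the two integrals, the only part that becomes non-integrable at $s=t$ is homogeneous of degree $-1-\nu$ in the time differences. It produces a multiple of $x^{-\nu}$, and the constant term is the finite part of the integral at $s=t$. With Eq. (23) we find

$$2\,\mathrm{f.p.}\!\int_0^1\mathcal C\mathcal R\,\big[a^{z_0}\mathcal W(1)-\mathcal W(a)\big]da=\mathrm{f.p.}\!\int_0^1\mathcal C^2\mathcal G\,da .$$

Equivalently,

$$2\mathcal W(1)\int_0^1\mathcal C\mathcal R\,\big(a^{z_0}-a^{\nu/2}\big)\,da=\mathrm{f.p.}\!\int_0^1\big[\mathcal C^2\mathcal G-2\,\mathcal C\mathcal R\,U\big]\,da .\tag{25}$$

This is the second sum rule. It holds for every $0<\lambda<1$.

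Its two sides behave differently as $\lambda\to0$. On the right the integrand is a multiple of $x^{-1-\nu}$ plus $O(x^{\nu-1})$, so the finite part has a regular limit. On the left the integrand is $(\nu/2-z_0)\,x^{-2\nu}/\nu$ near $x=0$, which is barely integrable. Since $\nu/2-z_0=\alpha-3\nu/2$, the left side equals

$$2\mathcal W(1)\left(\alpha-\frac{3\nu}2\right)\left[\frac1{\nu(1-2\nu)}+O(1)\right].$$

By Eq. (1), $1-2\nu=\lambda/\pi+O(\lambda^2)$. Thus $\alpha-3\nu/2$ is of order $\lambda$, and its coefficient involves only the solution (14). Appendix B shows that at $\lambda=0$ one has $\mathcal W(1)=1/\sqrt2$, and that the right side of Eq. (25) is $8\sqrt2J/\pi$, where

$$J=\mathrm{f.p.}\!\int_0^{\pi/2}(1+2\tan^2\vartheta)^{1/4}\left[\frac{\cos^4\vartheta}{4\sin^2\vartheta}-\frac{\vartheta\cot^3\vartheta}{2}\right]d\vartheta=0.2323\ldots$$

We conclude that

$$\alpha=\frac{3\nu}{2}+\frac{4J}{\pi^2}\lambda+o(\lambda),\qquad \delta=\frac54-0.304\,\lambda+o(\lambda),\tag{26}$$

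which is Eq. (4).

## VI. The tricritical point

At $\lambda=1$ we found $\beta=2$. Matching to finite $s$ as in Ref. [3] gives $m_R\propto\ell^{-1-\beta}=\ell^{-3}$, while $E-E_\infty\propto\ell^{-2}$. The terms neglected in Eqs. (6) and (7) are smaller by a power of $1/\ell$ and do not change these exponents. Whatever the clock is, therefore,

$$m_R\propto(E-E_\infty)^{3/2}.$$

We determine the clock by matching to shorter time differences in the mixed spherical models. At unit temperature their exact equations are [3,11]

$$\partial_tC(t,s)=-\mu(t)C(t,s)+\int_0^tF'(C(t,u))R(t,u)C(u,s)\,du+\int_0^sF(C(t,u))R(s,u)\,du,\tag{27}$$

$$R^{-1}=\partial_t+\mu-F'(C)R,\qquad\mu=1+\int_0^t[F(C)+CF'(C)]R\,du,\qquad E=-\int_0^tF(C)R\,du .$$

Here $F$ is the derivative of the covariance of the Hamiltonian. At the tricritical point

$$F(q)=q+q^2+(1-\eta)q^3+\dots,\qquad\eta>0,$$

and $F(q)<q/(1-q)$ on $(0,1)$. The $2+3$ model has $\eta=1$.

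We insert $R=\partial_sC-V$ and integrate by parts. This gives $\mu=1+F(1)-Y$, with

$$Y(t)=C(t,0)F(C(t,0))+\int_0^t[F(C)+CF'(C)]\,V\,du .$$

In the same way $E-E_\infty=\int_0^{C(t,0)}F(q)\,dq+\int_0^tF(C)V\,du$. Up to cubic terms, then, $Y=2(E-E_\infty)$.

Let $\tau=t-s$ be much shorter than the aging time $\ell/\dot\ell$. The terms of Eq. (27) that contain $V$ or the initial time can then be evaluated at $s=t$, where they add up to $-Y$. The correlation $\phi(\tau)=C(t,t-\tau)$ obeys

$$\dot\phi+\phi+\int_0^\tau F(\phi(\tau-u))\,\dot\phi(u)\,du=-Y(1-\phi).\tag{28}$$

This equation appears with constant $Y$ in Ref. [7]. The idea that the energy excess acts as a distance from the transition is from Refs. [8,9].

With $S[\phi]=p\int_0^\infty e^{-p\tau}\phi\,d\tau$, Eq. (28) becomes

$$\frac{S[\phi]}{1-S[\phi]}-S[F(\phi)]=p-Y.\tag{29}$$

We use the logarithmic expansion of Götze and Sjögren [5,6]. If $\phi$ is a slowly varying function of $\xi=\ln\tau$, then to leading order $S[\phi]=\phi$ and $S[\phi^2]-S[\phi]^2=\zeta(2)(d\phi/d\xi)^2$. The linear terms in Eq. (29) cancel and $p$ is negligible, leaving

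$$\zeta(2)\left(\frac{d\phi}{d\xi}\right)^2=\eta\,\phi^3+Y.\tag{30}$$

For $Y=0$ this gives the known law $\phi=2\pi^2/(3\eta\ln^2\tau)$. For $Y>0$, the solution with the same behavior at small $\xi$ reaches zero at

$$\xi_0=\int_0^\infty\frac{\sqrt{\zeta(2)}\,d\phi}{\sqrt{\eta\phi^3+Y}}=\frac{\sqrt{\zeta(2)}\;\omega}{\eta^{1/3}Y^{1/6}},\qquad\omega=\frac{\Gamma(1/3)\Gamma(1/6)}{3\sqrt\pi}=2.804\ldots\tag{31}$$

Close to that point $\phi\simeq\sqrt{Y/\zeta(2)}\,(\xi_0-\ln\tau)$.

This must match the aging form (11) near $y=1$, where $1-y\simeq\tau\dot\ell/\ell$. There

$$C\simeq B\,\ell^{-1}\big[\ln(\ell/\dot\ell)-\ln\tau+O(1)\big].$$

Equation (16) gives $\zeta(2)B^2=2e_0$. Since $Y=2e_0/\ell^2$, the two slopes agree. The constant terms agree if $\ln(\ell/\dot\ell)\simeq\xi_0$.

By Eq. (31), $\xi_0$ is proportional to $\ell^{1/3}$. Integrating $dt=e^{\xi_0}d\ell/\ell$ then gives $\xi_0\simeq\ln t$, so $\ell\propto\ln^3t$. Solving Eq. (31) for $Y$, we obtain

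$$E(t)-E_\infty\simeq\frac{\zeta(2)^3\,\omega^6}{2\eta^2\ln^6t}\approx\frac{1.08\times10^3}{\eta^2\ln^6t},\qquad m_R(t)\propto\frac1{\ln^9t}.\tag{32}$$

The energy amplitude contains no microscopic time scale. In the aging regime, $C(t,s)\ln^3t$ is a function of $\ln s/\ln t$, so simple aging breaks down at this point.

## VII. The transition in a field

Consider the spherical models in a field $H$, which adds $H^2$ to $F$. On the continuous (de Almeida–Thouless) transition line the equilibrium overlap $q$ satisfies

$$(1-q)^2F(q)=q,\qquad(1-q)^2F'(q)=1,\qquad\lambda=\tfrac12(1-q)^3F''(q).$$

We take $0<\lambda<1$ and write $C=q+(1-q)\tilde C$ and $R=(1-q)(\mathbb 1+\tilde R)$. The identity operator represents the fast response. Then

$$F(C)=(1-q)^{-2}\big[q+(1-q)(\tilde C+\lambda\tilde C^2)+\dots\big].$$

Expanding $R^{-1}=\partial_t+\mu-F'(C)R$ to second order at separated times gives Eq. (6) for $\tilde C$ and $\tilde R$. On the slow scale Eq. (27) is equivalent to $C=R\circ F(C)\circ R^T$. Its expansion gives Eq. (7), with

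$$g(t)=-\frac{q}{1-q}\,\psi(t),\qquad\psi(t)=\int du\,\tilde R(t,u).\tag{33}$$

The term $g$ is linear in $\tilde R$, while all the other terms in Eq. (7) are quadratic. So $\psi$ must vanish at order $t^{-\nu}$, that is, $\rho(0)=0$. Its part of order $t^{-2\nu}$ is the unknown $g_0$.

The same structure follows from the general replicated free energy in a field [1]. The coupling $m_2$ produces a term proportional to $\psi(t)+\psi(s)$. The additional cubic vertices either contain a factor $\psi$, and are then of higher order, or depend on a single time and are absorbed in $g$.

The behavior at distant times is different from that in zero field. As $t\to\infty$, $C(t,s)$ tends to the overlap of the configuration at time $s$ with the equilibrium state, and this need not equal $q$. In (ii) and (iii) we therefore take $\mathcal C$ increasing, with $\mathcal C\simeq-c_0a^{-\nu}$ as $a\to0$. We require $\alpha>\nu$, so that the integrals converge.

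The derivation of Eq. (19) is unchanged. Evaluating it at $z=0$, and comparing the poles of its two sides at $z=\nu-\alpha$, we find

$$\rho(0)=0,\qquad g_0=-(1-\lambda)e_0,\qquad\rho(\nu-\alpha)=2\lambda c_0.\tag{34}$$

*Equations (6), (7) and (34) form a closed problem that depends only on $\lambda$.*

Since $\rho$ is decreasing and $\alpha>\nu$, Eq. (34) gives $c_0>0$. The overlap with equilibrium thus approaches $q$ from below, as $s^{-\nu}$. Choosing $s_0$ in Eq. (13) at the zero of $\mathcal C$ shows that $e_0>0$.

The magnetization is $M=H(1-q)(1+\psi)$. Expanding $E=-\int F(C)R$ gives $E-E_\infty=g+e$. With Eq. (34),

$$E(t)-E_\infty=\lambda\,e(t),\qquad M(t)-M_\infty=\frac{H(1-q)^2(1-\lambda)}{q}\,e(t).\tag{35}$$

Both quantities relax as $t^{-2\nu}$, twice the exponent of the overlap. Their ratio is fixed by static quantities alone. For $H>0$ the magnetization, which starts from zero, overshoots and approaches its equilibrium value from above.

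## VIII. Tests

### A. Analytical checks

The case $z=0$ of Eq. (19) can be obtained independently in the zero-field spherical models, where $F=q+\lambda q^2+\dots$ Applying the exact expression for $R^{-1}$ to a constant gives

$$R^{-1}1=1+\int\big[-1+2(1-\lambda)C+O(C^2)\big]R\,du .$$

We set $R=\mathbb 1+\tilde R$ and subtract the equilibrium values. The linear terms cancel, and the second-order terms give $\tilde R\circ\tilde R\,1=-2(1-\lambda)e$, as required.

As $\lambda\to0$, the left side of Eq. (21) tends to

$$\lim_{\lambda\to0}\frac{\lambda z_0}{\nu(1-2\nu)}=\frac\pi2 .$$

This is the value of $e_0$ found in Sec. III. Equation (25) gives $\alpha=3/4$ in the same limit.

### B. Comparison with published estimates

The table compares the first-order formula $\alpha=\nu(3/2+0.188\lambda)$ with the results of Ref. [3]. No parameter is fitted.

| $\lambda$ | $\nu$ | First order | Eq. (36) | Variational [3] | Direct estimate [3] |
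|---|---|---|---|---|---|
| 0.10 | 0.4833 | 0.734 | 0.735 | 0.737(3) | |
| 0.25 | 0.4551 | 0.704 | 0.708 | 0.707(3) | 0.712(10), power series |
| 0.50 | 0.3953 | 0.630 | 0.647 | 0.633(7) | 0.630(13), Monte Carlo |

The agreement is within about one standard deviation.

The linear law cannot persist up to $\lambda=1$, where it would give $\alpha/\nu=1.69$ instead of 2. The simplest rational function with the correct value and slope at $\lambda=0$ and the correct value at $\lambda=1$ is

$$\frac\alpha\nu\approx2-\frac{1-\lambda}{2-1.247\,\lambda}.\tag{36}$$

This is an interpolation and not a derived result. At $\lambda=1/2$ it lies two standard deviations above the variational value. That value may be biased: the trial functions of Ref. [3] omit the term $Ax^\nu$ of Eq. (10), which Appendix A shows to be nonzero.

## IX. Conclusions

Within the scaling scenario, the universal equations of critical aging obey two exact sum rules. They confine the exponent of the remanent magnetization to $2\nu<\delta<3\nu$. They also determine its slope at $\lambda=0$ and its limit at $\lambda=1$, where no estimate was available.

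The first sum rule carries the theory to the tricritical point, where it gives the logarithmic laws (32), and to the transition in a field, where it gives Eqs. (34) and (35).

We have not obtained $\alpha$ in closed form at intermediate $\lambda$, nor its value in a field. The existence of the scaling solutions remains an assumption, as it is in Ref. [3].

## Appendix A: Asymptotic analysis at close times

Consider a term $x^\sigma$ in $\mathcal C$ together with a term $x^{\sigma-1}$ in $\mathcal R$, for $\sigma>-\nu$. To leading order these can be treated as functions of $\tau=t-s$ alone. Let

$$v(\tau)=R(\tau)-R(-\tau)+C'(\tau),$$

which is the odd extension of $-V$. We subtract from Eq. (6) its transpose and add the $\tau$ derivative of Eq. (7). Up to regular terms this gives

$$(R+R^T)*v+2\lambda\,Cv=0 .$$

If $v\propto\mathrm{sgn}\,\tau\,|\tau|^{\sigma-1}$ is the leading term of $v$, this equation requires

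$$h(\sigma)\equiv\mathrm{f.p.}\!\int_0^\infty u^{\sigma-1}\big[|1-u|^{-1-\nu}-(1+u)^{-1-\nu}\big]du=-\frac{2\lambda}{\nu}.$$

The bracket is positive, so $h$ is strictly convex on $(-1,2+\nu)$. The substitution $u\to1/u$ shows that $h(\sigma)=h(1+\nu-\sigma)$.

One root is $\sigma=-\nu$, because the derivative of the equilibrium correlation solves the equation. The other is therefore $\sigma=1+2\nu$, and there is none in between. So the FDT holds for all terms below the order at which regular terms, or the dependence on $t$, enter.

When the FDT holds, $D=-(C*C)'$, and the equations reduce to the equilibrium $\beta$-relaxation equation [12]. By Eq. (16) its constant is

$$(C*C)'-\lambda C^2=-2(e+g).$$

A first correction $A\tau^\sigma/\nu$ contributes to the left side the term

$$\frac{2A}{\nu^2}\big[\Lambda(\sigma)-\lambda\big]\tau^{\sigma-\nu},\qquad\Lambda(\sigma)=\frac{\Gamma(1-\nu)\Gamma(1+\sigma)}{\Gamma(1+\sigma-\nu)} .$$

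The function $\Lambda$ is increasing and $\Lambda(-\nu)=\lambda$, so the bracket is positive. The first correction must therefore have $\sigma=\nu$, with

$$A=-\frac{\nu^2(e_0+g_0)}{\pi\nu/\sin\pi\nu-\lambda}\ne0 .$$

Its square generates the term $\sigma=3\nu$.

The equilibrium term does not depend on $t$. The dependence on $t$ of the term $\sigma=\nu$ first enters at $\sigma=1+\nu$, as do the regular terms in the equation for $v$. Hence $\mathcal V=O(x^\nu)$, which establishes Eq. (10).

At $\lambda=0$ the formula gives $A=-1/4$, in agreement with Eq. (14).

## Appendix B: The integral $J$

At $\lambda=0$, Eq. (15) shows that

$$G(t,s)=\frac{(t/s)^{1/4}}{2\pi\,(t-s)^{1/2}}.$$

The correlation (14) can be written as

$$C(t,s)=2(ts)^{1/4}\int_0^su^{-1/2}(t+s-2u)^{-3/2}\,du .$$

The double Laplace transforms of $(p+q)^{-3/2}$ and $(p+q)^{-1/2}$ are

$$\frac{2\sqrt\pi}{\sqrt k+\sqrt l}\qquad\text{and}\qquad\frac{\sqrt\pi}{\sqrt{kl}\,(\sqrt k+\sqrt l)} .$$

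So convolving $(p+q)^{-3/2}$ with $p^{-1/2}$ and with $q^{-1/2}$ gives $2\pi(p+q)^{-1/2}$. Taking $p=t-u$ and $q=s-u$, we find

$$W(t,s)=\frac{(ts)^{1/4}}{\pi}\int_0^s\frac{du}{\sqrt{u(t+s-2u)}} .$$

With $\tan^2\vartheta=(1-a)/2a$ this reads

$$\mathcal W=\frac{\sqrt2}{\pi}a^{1/4}\left(\frac\pi2-\vartheta\right),\qquad\mathcal W(1)=\frac1{\sqrt2},\qquad U=\frac{\sqrt2}{\pi}a^{1/4}\vartheta .$$

The right side of Eq. (25) is then

$$\frac{8\sqrt2}{\pi}\,\mathrm{f.p.}\!\int_0^1\left[\frac{a^{5/4}}{\sqrt2\,(1+a)^2x^{3/2}}-\frac{a^{3/4}\,\vartheta}{(1+a)x^2}\right]da .$$

Changing variable to $\vartheta$ turns this into $8\sqrt2J/\pi$. The finite part is unaffected, because $x=2\vartheta^2[1+O(\vartheta^2)]$.

If the factor $(1+2\tan^2\vartheta)^{1/4}$ is replaced by one, the integral for $J$ is elementary. Hence

$$J=\frac\pi4\ln2-\frac\pi{16}-\int_0^{\pi/2}\big[(1+2\tan^2\vartheta)^{1/4}-1\big]\left[\frac{\vartheta\cot^3\vartheta}{2}-\frac{\cos^4\vartheta}{4\sin^2\vartheta}\right]d\vartheta .$$

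The last integrand is bounded. At $\vartheta=k\pi/16$, for $k=0,\dots,8$, its values are

$$0.1250,\ 0.1229,\ 0.1163,\ 0.1038,\ 0.0846,\ 0.0594,\ 0.0315,\ 0.0085,\ 0 .$$

The trapezoidal rule gives $0.1158$ with four panels and $0.1157$ with eight. Therefore $J=0.3480-0.1157=0.2323$, and $8J/\pi^2=0.188$.
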